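\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{On the uniqueness of co-circular four body central configurations: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Santoprete's theorem that four positive masses in a prescribed cyclic order form at most one co-circular central configuration. The Lagrange multiplier of Ptolemy's relation is always small enough to make the Lagrangian a strictly convex function of the six mutual distances, and uniqueness follows without any topology.
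\end{abstract}

\tableofcontents

\section{Introduction}

A {\it central configuration} (c.c.) is an arrangement of point masses which, released from rest under Newtonian gravity, collapses to its center of mass without changing shape. Counting these configurations is an old problem of celestial mechanics. Moulton \cite{moulton} showed that each ordering of $n$ masses along a line carries exactly one. For four bodies the total number is finite, by a theorem of Hampton and Moeckel \cite{hm}, and MacMillan and Bartky \cite{mb} found a convex one for each cyclic ordering. The uniqueness of this convex configuration is known as the Sim\'o--Yoccoz conjecture; see \cite[Problem 10]{acs}.

This paper concerns {\it co-circular} central configurations, in which all the bodies lie on one circle. Cors and Roberts \cite{cr} classified them for four bodies. Cors, Hall and Roberts \cite{chr} obtained a uniqueness theorem for $n$ bodies, under the additional hypothesis that the circle is centered at the center of mass. For four bodies, and with no hypothesis on the center, Santoprete \cite{santoprete} proved the following result.

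\begin{theorem}\label{thm:main}
Fix four positive masses and a cyclic ordering of the bodies. Then, up to similarity, at most one co-circular central configuration has these masses and this ordering.
\end{theorem}

The proof in \cite{santoprete} begins, as in \cite{cr}, by replacing the Cayley--Menger constraint on the mutual distances with Ptolemy's relation. A computation of principal minors then shows that every constrained critical point is a nondegenerate local minimum. Finally, the constraint set is identified with a contractible part of an oriented Grassmannian, and the minima are counted by Morse theory. Theorem~\ref{thm:main} also follows from the proof of the full Sim\'o--Yoccoz conjecture in a recent preprint of Tomar \cite{tomar}. There nondegeneracy comes from an eigenvalue estimate, and a covering argument reduces the count to the case of equal masses. Both proofs need topology to pass from a local statement to a global one.

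Our aim is to obtain the global statement directly. We use the Lagrangian of Cors and Roberts, whose Hessian Santoprete showed to be positive definite {\it at a critical point}. The observation we add is that, with the multipliers held at their critical values, this Lagrangian is strictly convex {\it on the whole positive orthant}. The reason is that, in a suitable unit of length, the multiplier $\sigma$ of Ptolemy's relation satisfies
\[
\sigma^2<m_1m_2m_3m_4 .
\]
Consequently every co-circular c.c. with the given ordering is the strict global minimum point of one fixed function on one fixed set, and there cannot be two. We also derive the equations of Cors and Roberts from the balance of three forces, so that the Cayley--Menger determinant is not needed. Apart from calculus, the proof uses only the law of sines and Ptolemy's theorem.

Section~\ref{sec:cc} fixes the scale and rewrites the c.c. equations. Section~\ref{sec:circle} specializes them to four bodies on a circle. Section~\ref{sec:unique} contains the bound on $\sigma$ and the proof of Theorem~\ref{thm:main}.

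\section{Central Configurations and Mutual Distances}\label{sec:cc}

Consider masses $m_1,\dots,m_4>0$, of total mass $M$, at distinct points $\bq_1,\dots,\bq_4$ of $\mathbb{R}^d$. Place the origin at the center of mass and put $r_{ij}=\|\bq_i-\bq_j\|$. The configuration is central if, for some constant $\lambda$,
\begin{equation}\label{eq:cc}
\sum_{j\neq i}\frac{m_im_j(\bq_j-\bq_i)}{r_{ij}^3}=-\lambda\, m_i\bq_i,\qquad 1\le i\le 4 .
\end{equation}
Taking the inner product with $\bq_i$ and summing over $i$ gives
\[
\sum_{i<j}\frac{m_im_j}{r_{ij}}=\lambda\sum_i m_i\|\bq_i\|^2,
\]
so $\lambda>0$. A dilation by $k>0$ replaces $\lambda$ by $\lambda/k^3$. Hence every c.c. is similar to one with $\lambda=M$, which we call {\it normalized}.

Since $-M\bq_i=\sum_{j\ne i} m_j(\bq_j-\bq_i)$, for a normalized c.c. equation \eqref{eq:cc} takes the standard form of an equilibrium of forces:
\begin{equation}\label{eq:balance}
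\sum_{j\neq i}f_{ij}\,\bu_{ij}=0,\qquad 1\le i\le 4,
\end{equation}
where
\[
f_{ij}=f_{ji}=m_im_j\left(\frac{1}{r_{ij}^{2}}-r_{ij}\right),
\qquad
\bu_{ij}=\frac{\bq_j-\bq_i}{r_{ij}} .
\]
We regard the distance vector $\br=(r_{ij})_{i<j}$ as a point of the open orthant $\Omega=(0,\infty)^6$. For any $\bx=(x_{ij})_{i<j}\in\Omega$, whether or not it comes from a configuration, define
\[
F(\bx)=\sum_{i<j}m_im_j\left(\frac{1}{x_{ij}}+\frac{x_{ij}^2}{2}\right).
\]
The function $F$ is determined by the masses, and $\nabla F(\br)=-(f_{ij})_{i<j}$.

\section{Equations for Co-circular Configurations}\label{sec:circle}

Label the bodies so that the prescribed cyclic ordering is $(1234)$, traversed in either direction. The diagonals are then $r_{13}$ and $r_{24}$. By Ptolemy's theorem, the distance vector of any co-circular configuration with this ordering is a zero of
\[
P(\bx)=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}.
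\]
The equations in the next lemma are due to Cors and Roberts \cite{cr}. Our derivation uses the classical rule of statics (Lami's theorem) that each of three forces in equilibrium is proportional to the sine of the angle between the other two.

\begin{lemma}\label{lem:equations}
For every normalized co-circular c.c. with ordering $(1234)$ there is a real number $\sigma$ such that
\begin{equation}\label{eq:sigma}
\frac{f_{12}}{r_{34}}=\frac{f_{34}}{r_{12}}
=-\frac{f_{13}}{r_{24}}=-\frac{f_{24}}{r_{13}}
=\frac{f_{14}}{r_{23}}=\frac{f_{23}}{r_{14}}=\sigma .
\end{equation}
Equivalently, $\nabla F(\br)+\sigma\nabla P(\br)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of the circle, and orient its plane so that the bodies are numbered counterclockwise. For $2\le j<k\le4$ the triangle $\bq_1\bq_j\bq_k$ is positively oriented and inscribed in the circle, so the law of sines gives
\[
\det(\bu_{1j},\bu_{1k})=\frac{r_{jk}}{D}.
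\]
For $i=1$, equation \eqref{eq:balance} reads $f_{12}\bu_{12}+f_{13}\bu_{13}+f_{14}\bu_{14}=0$. Applying $\det(\bu_{12},\cdot\,)$ and $\det(\bu_{13},\cdot\,)$ to it, we get
\[
f_{13}r_{23}+f_{14}r_{24}=0,\qquad -f_{12}r_{23}+f_{14}r_{34}=0,
\]
that is,
\[
\frac{f_{12}}{r_{34}}=-\frac{f_{13}}{r_{24}}=\frac{f_{14}}{r_{23}} .
\]
Shifting the labels cyclically, once and then twice, gives
\[
\frac{f_{23}}{r_{14}}=-\frac{f_{24}}{r_{13}}=\frac{f_{12}}{r_{34}},
\qquad
\frac{f_{34}}{r_{12}}=-\frac{f_{13}}{r_{24}}=\frac{f_{23}}{r_{14}} .
\]
Thus all six ratios are equal.
\end{proof}

\section{Uniqueness by Convexity}\label{sec:unique}

Three steps remain. We bound the multiplier in Lemma~\ref{lem:bound}, deduce global minimality in Proposition~\ref{prop:min}, and then compare two configurations.

\begin{lemma}\label{lem:bound}
The number $\sigma$ in Lemma~\ref{lem:equations} satisfies $\sigma^2<m_1m_2m_3m_4$.
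\end{lemma}

\begin{proof}
By the definition of $f_{ij}$ we have $-f_{ij}<m_im_jr_{ij}$. If $\sigma\ge0$, then \eqref{eq:sigma} gives
\[
|\sigma|\,r_{24}=-f_{13}<m_1m_3\,r_{13},\qquad
|\sigma|\,r_{13}=-f_{24}<m_2m_4\,r_{24}.
\]
If $\sigma<0$, it gives instead
\[
|\sigma|\,r_{34}=-f_{12}<m_1m_2\,r_{12},\qquad
|\sigma|\,r_{12}=-f_{34}<m_3m_4\,r_{34}.
\]
In either case, multiply the two inequalities and cancel the distances.
\end{proof}

\begin{proposition}\label{prop:min}
Let $\br$ be the distance vector of a normalized co-circular c.c. with ordering $(1234)$. Then $F(\br)<F(\bx)$ for every $\bx\in\Omega$ with $P(\bx)=0$ and $\bx\neq\br$.
\end{proposition}

\begin{proof}
Fix the number $\sigma$ that Lemma~\ref{lem:equations} assigns to this configuration, and consider the Lagrangian $L=F+\sigma P$ on $\Omega$:
\begin{align*}
L(\bx)=\sum_{i<j}\frac{m_im_j}{x_{ij}}
&+\tfrac12\left(m_1m_2\,x_{12}^2+2\sigma\, x_{12}x_{34}+m_3m_4\,x_{34}^2\right)\\
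&+\tfrac12\left(m_1m_3\,x_{13}^2-2\sigma\, x_{13}x_{24}+m_2m_4\,x_{24}^2\right)\\
&+\tfrac12\left(m_1m_4\,x_{14}^2+2\sigma\, x_{14}x_{23}+m_2m_3\,x_{23}^2\right).
\end{align*}
The first sum is convex on $\Omega$. Each of the three binary quadratic forms in parentheses has positive diagonal coefficients and determinant $m_1m_2m_3m_4-\sigma^2$, which is positive by Lemma~\ref{lem:bound}. Together they make up a positive definite form in all six variables. Hence $L$ is strictly convex on the convex set $\Omega$.

By Lemma~\ref{lem:equations}, $\nabla L(\br)=0$, so $\br$ is the strict global minimum point of $L$ on $\Omega$. Since $P(\br)=P(\bx)=0$, we conclude that
\[
F(\br)=L(\br)<L(\bx)=F(\bx). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take two co-circular c.c.'s with the given masses and ordering, normalize both, and let $\br$ and $\br'$ be their distance vectors. Then $P(\br)=P(\br')=0$. If $\br\ne\br'$, then Proposition~\ref{prop:min}, applied to each configuration in turn, gives $F(\br)<F(\br')<F(\br)$, which is absurd. So the normalized configurations have the same mutual distances. They are therefore congruent, and the original ones are similar.
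\end{proof}

\begin{remark}
The proof also works when $r_{ij}^3$ in \eqref{eq:cc} is replaced by $r_{ij}^{\alpha}$, for any $\alpha\ge1$. One normalizes $\lambda=M$ as before, and replaces $1/x_{ij}$ in $F$ by $\varphi(x_{ij})$, where $\varphi'(x)=-x^{1-\alpha}$. Then $f_{ij}=m_im_j(r_{ij}^{1-\alpha}-r_{ij})$. Lemma~\ref{lem:equations} is unchanged, Lemma~\ref{lem:bound} uses only that $\varphi'<0$, and Proposition~\ref{prop:min} uses only that $\varphi$ is convex. Thus Theorem~\ref{thm:main} holds for all these force laws. The case $\alpha=2$ is that of four point vortices with positive circulations.
\end{remark}

\begin{thebibliography}{9}

\bibitem{acs}
A.~Albouy, H.~E. Cabral, and A.~A. Santos.
Some problems on the classical $n$-body problem.
{\em Celestial Mech. Dynam. Astronom.}, 113:369--375, 2012.

\bibitem{chr}
J.~M. Cors, G.~R. Hall, and G.~E. Roberts.
Uniqueness results for co-circular central configurations for power-law potentials.
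{\em Physica D}, 280:44--47, 2014.

\bibitem{cr}
J.~M. Cors and G.~E. Roberts.
Four-body co-circular central configurations.
{\em Nonlinearity}, 25:343--370, 2012.

\bibitem{hm}
M.~Hampton and R.~Moeckel.
Finiteness of relative equilibria of the four-body problem.
{\em Invent. Math.}, 163:289--312, 2006.

\bibitem{mb}
W.~D. MacMillan and W.~Bartky.
Permanent configurations in the problem of four bodies.
{\em Trans. Amer. Math. Soc.}, 34:838--875, 1932.

\bibitem{moulton}
F.~R. Moulton.
The straight line solutions of the problem of $n$ bodies.
{\em Ann. of Math. (2)}, 12:1--17, 1910.

\bibitem{santoprete}
M.~Santoprete.
On the uniqueness of co-circular four body central configurations.
{\em Arch. Ration. Mech. Anal.}, 240:971--985, 2021. arXiv:2302.10089.

\bibitem{tomar}
T.~S. Tomar.
Uniqueness of four-body convex central configurations for all masses.
Preprint, arXiv:2609.35632, 2026.

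\end{thebibliography}

\end{document}
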